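\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\journal{}

\begin{document}

\begin{frontmatter}

\title{$p$-central action on $p$-groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a group of automorphisms of a finite $p$-group $G$, fixing the elements of order dividing $p$ ($4$ if $p=2$) in $\gamma_p(G,A)$. By a theorem of Y. Guerboussa, $A$ and $[G,A]$ have a common exponent $p^n$ and class at most $n+p-2$, and in each of them the solutions of $x^{p^i}=1$ form a subgroup. We derive all of this from one cancellation law for powers in the group $[G,A]A$. The proof is short, and quotes only the Hall--Petrescu formula and the Three Subgroups Lemma. It also shows that the order of $[g,\sigma]$ is the length of the orbit of $g$ under $\langle\sigma\rangle$, for all $g\in G$ and $\sigma\in A$.
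\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a prime $p$, and put $\mathbf{p}=p$ if $p$ is odd and $\mathbf{p}=4$ if $p=2$. Following \cite{Gue}, an action of a group $A$ on a finite group $G$ is called \emph{$p$-central} if every $x\in G$ with $x^{\mathbf{p}}=1$ is fixed by $A$.

For $k\geq 1$, consider the left normed commutators $[x_1,\dots,x_m]$, $m\geq k$, whose first entry is in $G$, whose other entries are in $G\cup A$, and which have at least $k-1$ entries in $A$. They generate a subgroup of $G$, denoted by $\gamma_k(G,A)$. In particular $\gamma_1(G,A)=G$.

I. M. Isaacs \cite{Isa} bounded the exponent and the class of $[G,A]$ when $A$ is cyclic and acts $p$-centrally on $[G,A]$ for every prime $p$. For $p$-groups, Y. Guerboussa weakened the hypothesis and obtained information on $A$ as well \cite[Theorem 1.1]{Gue}. The aim of this note is to give a simpler proof of his result.

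\begin{thm}[Guerboussa]\label{main}
Suppose that $G$ is a finite $p$-group, and that $A\leq\operatorname{Aut}(G)$ acts $p$-centrally on $\gamma_p(G,A)$. Then the following hold for every $i\geq 1$.
\begin{description}
\item[(i)] The set $\{h\in [G,A] \mid h^{p^i}=1\}$ is a subgroup.
\item[(ii)] The set $\{\sigma\in A \mid \sigma^{p^i}=1\}$ is a subgroup.
\item[(iii)] $A$ and $[G,A]$ have the same exponent, say $p^n$.
\item[(iv)] $A$ and $[G,A]$ are nilpotent of class at most $n+p-2$.
\end{description}
\end{thm}

The example in \cite{Gue} shows that $\gamma_{p+1}(G,A)$ would not do here: a unipotent Jordan block of size $p+1$ over $\mathbb{F}_p$ has order $p^2$, although it acts on a group of exponent $p$. The theorem is applied in \cite{Gue} to compare the exponents of $G'$ and $G/\operatorname{Z}(G)$, and to answer a question of Y. Berkovich.

Our argument gives (iii) in an elementwise form.

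\begin{cor}\label{orbit}
Under the hypotheses of Theorem \ref{main}, let $g\in G$ and $\sigma\in A$. Then the order of $[g,\sigma]$ equals the length of the orbit of $g$ under $\langle\sigma\rangle$.
\end{cor}

The proof in \cite{Gue}, which is the only earlier one known to us, starts from a theorem of M. Y. Xu \cite{Xu}: if $p$ is odd and a finite $p$-group $K$ satisfies $\Omega_1(\gamma_{p-1}(K))\leq\operatorname{Z}(K)$, then $x^{p^i}=y^{p^i}$ is equivalent to $(xy^{-1})^{p^i}=1$ in $K$. This gives (i), with \cite{Isa} supplying the case $p=2$. The other assertions then require a study of automorphisms of order $p$ through regular $p$-groups, inductions over the quotients $G/\Omega_i([G,A])$, and a coprime action argument showing that $A$ is a $p$-group.

We prove instead a relative version of Xu's equivalence, for two elements of a finite group that lie in the same coset of a normal $p$-subgroup (Proposition \ref{key}). It applies to the cosets of $[G,A]$ in $[G,A]A$. Since $\sigma$ and $\sigma^g$ lie in one such coset, it gives
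$$[\sigma^{p^i},g]=1 \iff [\sigma,g]^{p^i}=1,$$
and (ii) and (iii) can be read off. The same proposition gives (i) and (iv). Automorphisms of order $p$ need no separate treatment, and the fact that $A$ is a $p$-group is a by-product. No result of \cite{Gue}, \cite{Isa} or \cite{Xu} is assumed; Xu's theorem is reproved on the way, as the case $N=H$ of Proposition \ref{key}.

The individual devices are classical. Induction through a proper subgroup containing two conjugate elements, and the use of $(x^y)^q=(x[x,y])^q$, come from P. Hall's theory of regular $p$-groups (see \cite{Hall} and \cite[III, \S 10]{Hup}). The second device is applied to groups with Xu's property in \cite[Lemma 2.3]{BG}. Lemma \ref{odd} below is a variant of the case $i=1$ of Xu's theorem; we have not seen Xu's own proof, which may be similar. That $p$-centrality passes to the quotient by $\Omega_1$ goes back to Blackburn, Buckley and Thompson; see \cite{Gon} for the history, and \cite[Lemma 2.6]{Gue} for a version with operators. The last step in the proof of (iv) is Kaloujnine's argument, which is also used in \cite{Gue}. Our contribution is the relative statement and the deduction of the whole theorem from it.

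We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and set $[X,_0Y]=X$ and $[X,_{k+1}Y]=[[X,_kY],Y]$. A group acts on its normal subgroups by conjugation. For a $p$-group $H$ and $i\geq 0$, $\Omega_i(H)$ is the subgroup generated by the elements of order dividing $p^i$.

Two textbook facts, valid in every group, will be used. The first is the Hall--Petrescu formula \cite[Satz III.9.4]{Hup}: for any elements $u,v$ there are $c_j\in\gamma_j(\langle u,v\rangle)$ such that
\begin{equation}\label{HP}
u^pv^p=(uv)^p\,c_2^{\binom{p}{2}}\cdots c_{p-1}^{\binom{p}{p-1}}\,c_p .
\end{equation}
The second is the Three Subgroups Lemma \cite[III, \S 1]{Hup}: normal subgroups $X,Y,Z$ satisfy $[X,[Y,Z]]\leq [X,Y,Z][X,Z,Y]$.

Section 2 establishes the cancellation law, and Section 3 deduces Theorem \ref{main} and Corollary \ref{orbit}.

\section{$p$-central action on a normal $p$-subgroup}

We begin with the only step that uses (\ref{HP}).

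\begin{lemma}\label{odd}
Let $p$ be odd, and let $K$ be a finite group such that $K'$ is a $p$-group and $K$ acts $p$-centrally on $\gamma_{p-1}(K)$. If $u,v\in K$ and $u$ commutes with $v^p$, then $(uv)^p=u^pv^p$.
\end{lemma}

\begin{proof}
The hypotheses pass to subgroups, so by induction on $|K|$ we may assume that $K=\langle u,v\rangle$. We may also assume that $K$ is not abelian. Note that $v^p\in\operatorname{Z}(K)$.

The normal subgroup $M=\langle v\rangle K'$ is proper. Otherwise $K/\langle v^p\rangle$ would be a $p$-group with cyclic abelianization, hence cyclic, and $K$ would be abelian. So the lemma holds in $M$. It shows that the solutions of $x^p=1$ in $M$ form a subgroup, which is then normal in $K$. Since $(v^u)^p=v^p$, it also applies to the elements $v^{-1},v^u$ of $M$, and gives
$$[v,u]^p=(v^{-1}v^u)^p=v^{-p}v^p=1.$$
As $K'$ is the normal closure of $[v,u]$, its exponent divides $p$.

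Now $p\geq 3$, so $\gamma_{p-1}(K)\leq K'$, and the hypothesis makes $\gamma_{p-1}(K)$ central. Thus $c_p=1$ in (\ref{HP}). The factors $c_j^{\binom{p}{j}}$ with $2\leq j<p$ are trivial too, because $p$ divides $\binom{p}{j}$.
\end{proof}

From here on the prime is arbitrary.

\begin{lemma}\label{base}
Let $H$ be a normal $p$-subgroup of a finite group $N$, and suppose that $N$ acts $p$-centrally on $L=[H,_{p-2}N]$. Then for $x\in N$ and $h\in H$, we have $(xh)^p=x^p$ if and only if $h^p=1$.
\end{lemma}

\begin{proof}
Let $p=2$, so that $L=H$. If $h^2=1$, then $h$ is central and $(xh)^2=x^2$. Conversely, $(xh)^2=x^2$ means that $h^x=h^{-1}$. Then $x$ inverts every element of $\langle h\rangle$, while it fixes those of order $4$. So there are none of order $4$, and $h^2=1$.

Let $p$ be odd, and put $K=\langle x,h\rangle$. Then $K'\leq [H,N]\leq H$ and $\gamma_{p-1}(K)=[K',_{p-3}K]\leq L$, so Lemma \ref{odd} applies to $K$. If $h^p=1$, take $u=x$ and $v=h$ to get $(xh)^p=x^p$. If $(xh)^p=x^p$, take $u=x^{-1}$ and $v=xh$ to get $h^p=x^{-p}(xh)^p=1$.
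\end{proof}

The cancellation law follows by iterating Lemma \ref{base}.

\begin{prop}\label{key}
Let $N$ and $H$ be as in Lemma \ref{base}, and let $q=p^i$ with $i\geq 0$. Then for all $x\in N$ and $h\in H$,
$$(xh)^q=x^q \iff h^q=1.$$
\end{prop}

\begin{proof}
Let $W=\{h\in H\mid h^p=1\}$. Lemma \ref{base}, with $x\in W$, shows that $W$ is a subgroup, and it is clearly normal in $N$. Use bars for images in $N/W$.

The pair $\overline{N},\overline{H}$ again satisfies the hypothesis. Indeed $[\overline{H},_{p-2}\overline{N}]=\overline{L}$. Let $u\in L$ with $\overline{u}^{\,\mathbf{p}}=1$. Then $(u^p)^{\mathbf{p}}=1$, so $u^p$ is central in $N$. Hence $(u[u,y])^p=(u^y)^p=u^p$ for every $y\in N$, and Lemma \ref{base} gives $[u,y]\in W$. Thus $\overline{u}$ is central in $\overline{N}$.

We now use induction on $i$, for all pairs $N,H$ at once. The case $q=1$ is trivial. Assume the assertion for $q$, and write $(xh)^q=x^qk$ with $k\in H$. By Lemma \ref{base} in $N$ and the inductive hypothesis in $\overline{N}$,
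$$(xh)^{pq}=x^{pq} \iff k\in W \iff (\overline{x}\,\overline{h})^q=\overline{x}^{\,q} \iff \overline{h}^{\,q}=1 \iff h^{pq}=1. \qedhere$$
\end{proof}

\section{$p$-central action, exponent and nilpotency class}

Let $G$ and $A$ be as in Theorem \ref{main}. We work in the semidirect product $GA$. Put $H=[G,A]$ and $N=HA$; then $H$ is normal in $GA$, and $N$ is the normal closure of $A$. The subgroups $G_k=[G,_{k-1}N]$, $k\geq 1$, form a descending series of normal subgroups of $GA$. The next lemma only rewrites the hypothesis in terms of this series.

\begin{lemma}\label{pair}
We have $G_2=H$, and $N$ acts $p$-centrally on $G_p=[H,_{p-2}N]$.
\end{lemma}

\begin{proof}
If $Y\leq X$ are normal in $GA$, then the centralizer of $X/Y$ is normal in $GA$. So if $A$ centralizes $X/Y$, then $N$ does too. Taking $X/Y=G/H$ gives $G_2=H$.

Let $c$ be one of the commutators that define $\gamma_k(G,A)$. Then $[c,x]$ lies in $\gamma_k(G,A)$ for $x\in G$, and in $\gamma_{k+1}(G,A)$ for $x\in A$. Hence these subgroups are normal in $GA$, and $A$ centralizes $\gamma_k(G,A)/\gamma_{k+1}(G,A)$. So does $N$, and therefore $G_k\leq\gamma_k(G,A)$ for all $k$. Finally, the elements of order dividing $\mathbf{p}$ in $\gamma_p(G,A)$ generate a normal subgroup of $GA$ which is centralized by $A$, and so by $N$.
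\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pair}, Proposition \ref{key} applies to $N$ and $H$. Let $q=p^i$ with $i\geq 0$. Since $(x^q)^y=(x[x,y])^q$, we obtain
\begin{equation}\label{comm}
[x^q,y]=1 \iff [x,y]^q=1 \qquad \mbox{whenever } x\in N,\ y\in GA \mbox{ and } [x,y]\in H.
\end{equation}

(i) If $x,h\in H$ and $x^q=h^q=1$, then $(xh)^q=1$ by Proposition \ref{key}. Thus $\Omega_i(H)=\{h\in H\mid h^q=1\}$.

(ii) Let $\sigma\in A$. We have $\sigma^q=1$ if and only if $[\sigma^q,g]=1$ for all $g\in G$. By (\ref{comm}) and (i), this holds if and only if $[\sigma,g]\in\Omega_i(H)$ for all $g\in G$. So $\{\sigma\in A\mid\sigma^q=1\}$ is the kernel of the action of $A$ on $G/\Omega_i(H)$.

(iii) That kernel is all of $A$ exactly when $H=\Omega_i(H)$. Hence $\operatorname{exp}(A)$ divides $q$ if and only if $\operatorname{exp}(H)$ does. As $\operatorname{exp}(H)$ is a power of $p$, the two exponents are equal.

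(iv) Suppose that $k\geq p$ and that $\operatorname{exp}(G_k)$ divides $pq$. For $x\in G_k$, the element $x^q$ lies in $G_p$ and has order dividing $p$, so it is central in $N$. By (\ref{comm}), $[x,y]^q=1$ for all $y\in N$, and by (i), $\operatorname{exp}(G_{k+1})$ divides $q$. Since $G_p\leq H$ has exponent dividing $p^n$, it follows that $G_{n+p}=1$.

Put $c=n+p-1$. Then $\gamma_c(H)\leq [H,_{c-1}N]=G_{c+1}=1$. Also $[G_j,\gamma_k(N)]\leq G_{j+k}$ for all $j,k\geq 1$, by induction on $k$, because the Three Subgroups Lemma gives
$$[G_j,\gamma_{k+1}(N)]\leq [G_j,\gamma_k(N),N]\,[G_j,N,\gamma_k(N)]\leq G_{j+k+1}.$$
In particular $[G,\gamma_c(A)]\leq G_{c+1}=1$. As $A$ acts faithfully, $\gamma_c(A)=1$. So both $H$ and $A$ have class at most $c-1=n+p-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbit}]
By (iii), $\sigma$ is a $p$-element. So the length of the orbit is the least power $q$ of $p$ with $[\sigma^q,g]=1$. By (\ref{comm}), this is the order of $[\sigma,g]=[g,\sigma]^{-1}$.
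\end{proof}

The proof gives a little more than was stated. First, $G$ may be any finite group for which $[G,A]$ is a $p$-group, since nothing else about the order of $G$ was used. Second, if $p=2$, the first step of (iv) works with $4q$ in place of $pq$, so $A$ and $[G,A]$ have class at most $\lceil n/2\rceil$.

\end{document}
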